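# Linear embeddings of random complexes: odd dimensions and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$, and let $\mu$ be the expected number of $d$-faces of a multiparameter random complex on $n$ vertices, with arbitrary parameters. We show that the threshold for linear embeddability is $\mu=\Theta(n)$ both in $\mathbb R^{2d-1}$ and in $\mathbb R^{2d}$, with explicit constants. We also show that the threshold in $\mathbb R^{2d}$ is sharp along every monotone family of parameters. Previously only the exponent of the threshold was known, and only in even dimensions.

## 1. Introduction

Let $\mathbf p=(p_1,p_2,\dots)$ be probabilities, which may depend on $n$. Give each $S\subseteq[n]$ with $|S|\ge2$ an independent *bit* $\xi_S$, which is on with probability $p_{|S|-1}$. The Costa–Farber complex $X(n;\mathbf p)$ [4] consists of the sets $\sigma\subseteq[n]$ for which all bits $\xi_S$ with $S\subseteq\sigma$ are on. The Linial–Meshulam–Wallach complex $Y_d(n,p)$ and the clique complex of $G(n,p)$ are special cases. The expected number of $d$-faces is
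$$\mu=\mu(\mathbf p)=\binom n{d+1}q,\qquad q=\prod_{j=2}^{d+1}p_{j-1}^{\binom{d+1}j}.$$

A complex *embeds* in $\mathbb R^m$ if it has an injective map to $\mathbb R^m$ that is affine on every face. We write "whp" for "with probability tending to 1".

**Previous results.** The best previous result that we know of is Newman's [11]. Suppose $p_i=n^{-\alpha_i}$ with fixed $\alpha_i$. He proved that whp $X(n;\mathbf p)$ embeds in $\mathbb R^{2d}$ if $\mu\le n^{1-\varepsilon}$, and does not if $\mu\ge n^{1+\varepsilon}$. He posed two problems on linear embeddings: to find the threshold in odd dimensions, and to prove sharp threshold results in even dimensions. For piecewise linear embeddings of $Y_d(n,p)$ in $\mathbb R^{2d}$, Wagner [15] showed that the threshold is the much larger $p=\Theta(1/n)$.

**New results.** We address both of Newman's problems, with no assumption on the form of $\mathbf p$.

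**Theorem 1.** *Fix $d\ge2$ and $\varepsilon>0$, and let $\mathbf p=\mathbf p(n)$ be arbitrary.*

*(a) If $\mu\le(1-\varepsilon)\dfrac n{d(d+1)}$, then whp $X(n;\mathbf p)$ embeds in $\mathbb R^{2d-1}$, with its vertices on the moment curve.*

*(b) If $\mu\ge(2d(d+2)+\varepsilon)\,n$, then whp $X(n;\mathbf p)$ does not embed in $\mathbb R^{2d}$.*

This locates the threshold up to a constant factor in every dimension $m\ge3$. For example, whp the random clique complex embeds in $\mathbb R^3$ if $p\le0.99\,n^{-2/3}$, and does not embed even in $\mathbb R^4$ if $p\ge4.6\,n^{-2/3}$.

**Theorem 2.** *Fix $d\ge2$ and $0<\varepsilon<1$. Suppose that $\mathbf p\le\mathbf p'$ coordinatewise and $\mu(\mathbf p)\le(1-\varepsilon)\mu(\mathbf p')$. Then*
$$\mathbb P\big(X(n;\mathbf p)\text{ does not embed in }\mathbb R^{2d}\big)\cdot\mathbb P\big(X(n;\mathbf p')\text{ embeds in }\mathbb R^{2d}\big)\longrightarrow0 .$$

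For instance, take $Y_d(n,p)$ or the clique complex, and let $p_c(n)$ be the value at which it embeds in $\mathbb R^{2d}$ with probability $1/2$. Then whp it embeds for $p\le(1-\varepsilon)p_c$ and does not for $p\ge(1+\varepsilon)p_c$. By Theorem 1, $p_c$ is $\Theta(n^{-d})$ and $\Theta(n^{-2/(d+1)})$ respectively. We do not prove that the normalized $p_c$ converges, nor that the threshold in odd dimensions is sharp.

**Methods.** For Theorem 1(a) we order the vertices so that every $d$-face contains two consecutive ones. For Theorem 1(b) we replace Newman's union bound over order types by one over only exponentially many partitions. For Theorem 2 we follow the general plan of Achlioptas and Friedgut [1] and show that no bounded configuration affects embeddability. The new ingredient is a lemma that splits a vertex of large degree into a prescribed configuration, which we combine with Harris's inequality.

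## 2. Preliminaries

Throughout, $d\ge2$ and $k=d+1$. A *$k$-graph* is a family of $k$-sets, called *edges*, on a given vertex set. Let $H=H(\mathbf p)$ be the $k$-graph of $d$-faces of $X(n;\mathbf p)$. It depends only on the bits of size at most $k$, and from now on these are the only bits we consider.

A placement of the vertices embeds a complex if and only if disjoint faces have disjoint convex hulls. Indeed, subtracting the barycentric coordinates of two points with the same image gives an affine dependence whose positive and negative supports are disjoint faces. This condition is open, so we may always assume general position.

An *embedding of a $k$-graph* is a placement of its vertices in general position in $\mathbb R^{2d}$ such that disjoint edges have disjoint hulls.

We use the following consequence of the formula for $q$:

> **(E)** If a family of bits contains at least $\gamma\binom kj$ bits of size $j$ for each $2\le j\le k$, then they are all on with probability at most $q^\gamma$.

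Let $\sigma$ be a $k$-set, and let $A\subset\sigma$ have size $s$, where $1\le s\le d$. For $2\le j\le k$ we have $\binom sj/\binom kj\le s(s-1)/(kd)$. So when $q=O(n^{-d})$,
$$n^{k-s}\,\mathbb P(\text{all }\xi_S\text{ with }S\subseteq\sigma,\ S\not\subseteq A\text{ are on})=O\big(n^{-(s-1)(k-s)/k}\big).\tag{1}$$
The right side is $O(1)$ for $s=1$ and $O(n^{-1/3})$ for $2\le s\le d$.

We also use Harris's inequality: under a product measure, increasing events are positively correlated, and so are decreasing events.

## 3. Embedding in $\mathbb R^{2d-1}$

Call a $k$-graph *orderable* if its vertices can be numbered $1,2,\dots$ so that every edge contains two consecutive vertices. This property passes to subgraphs and to disjoint unions.

The first lemma is an instance of the classical alternation criterion on the moment curve. See [9] for other uses of that criterion in embedding hypergraphs.

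**Lemma 3.** *If the $d$-faces of a complex $K$ form an orderable $k$-graph, then, with the corresponding numbering, $a\mapsto(a,a^2,\dots,a^{2d-1})$ embeds all of $K$ in $\mathbb R^{2d-1}$.*

*Proof.* Otherwise there is a nonzero vector $(c_a)$, whose positive and negative supports are faces, with $\sum_a c_ag(a)=0$ for every polynomial $g$ of degree at most $2d-1$. If the nonzero entries had at most $2d-1$ sign changes, some such $g$ would match their signs, which is impossible. So there are $2d+1$ entries of alternating sign. The first, third, …, last of them index a $d$-face with no two consecutive vertices, a contradiction. ∎

A *growth sequence* in a $k$-graph starts with an edge, the *root*, whose vertices are declared old. Each later step records one or more edges, after which their vertices are also declared old. Vertices that are not yet old are *new*. There are four kinds of step.

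| Step | Edges recorded | Cost |
|---|---|---|
| L | one edge with exactly one old vertex | $0$ |
| A | one edge with between $2$ and $d$ old vertices | $1/3$ |
| B | two edges, each consisting of the same new vertex and $d$ old vertices | $1$ |
| C | two or three edges as in B, together covering at least $k+1$ old vertices | $1+2/k$ |

A *witness* is a growth sequence of total cost greater than 1.

**Lemma 4.** *A $k$-graph with no witness is orderable.*

*Proof.* We may assume that the $k$-graph is connected and has an edge. It suffices to build a graph $F$ on its vertices that is a disjoint union of paths, such that every edge of the $k$-graph contains two $F$-adjacent vertices.

If $d=2$ and some pair lies in at least three edges, let $P$ be such a pair. Otherwise let $P$ be any pair contained in an edge. Choose a root containing $P$, and join the two vertices of $P$ in $F$.

Now proceed in rounds. Among the edges having both old and new vertices, choose one whose set $N$ of new vertices is smallest, and declare $N$ old. An edge is *completed* in the round in which its last vertex becomes old. By minimality, every edge completed in this round contains all of $N$.

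If $|N|\ge2$, join two vertices of $N$. This takes care of all edges completed in the round. These pairs, together with $P$, form a matching.

If $N=\{v\}$, call the round *singular*. The edges it completes have the form $\{v\}\cup\rho$, and we call these $d$-sets $\rho$ its *bases*. The rounds give a growth sequence, in which a singular round can be recorded as an A-step, or as a B-step if it has at least two bases.

*Case 1: some singular round has at least two bases.* Then it is the only singular round. Its bases cover exactly $k$ vertices, since otherwise it could be recorded as a C-step. As $k\ge3$, we can choose two of these vertices that are not matched to each other. Join $v$ to both. Every base contains at least one of the two, and $F$ is a disjoint union of paths.

*Case 2: every singular round has one base.* There are at most three singular rounds. If their bases have distinct representatives, join the new vertex of each to the representative of its base. This creates no cycle. Each vertex receives at most one neighbour when it is introduced and at most one later, so $F$ is as required.

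If there are no distinct representatives, Hall's theorem shows that $d=2$ and that there are three bases, all equal. Their common pair lies in three edges, so by our choice $P$ lies in at least three edges too. An edge containing $P$ other than the root is completed in a singular round with base $P$. Hence all three bases equal $P$, and nothing needs to be added to $F$. ∎

**Lemma 5.** *Suppose $q=O(n^{-d})$.*

*(a) For fixed $h$, whp $H$ has no witness on at most $h$ vertices.*

*(b) If $\lambda:=d\binom ndq$ satisfies $\limsup\lambda<1$, then whp $H$ has no witness at all.*

*Proof.* We use the first moment method. To each step we charge only the bits that lie in its recorded edges and contain a new vertex. Different steps are then charged disjoint sets of bits. The root contributes a factor $\mu=O(n)$.

We claim that, once its old vertices are specified, a step of cost $c$ contributes a factor $O(n^{-c})$. An L-step contributes at most $\binom ndq=\lambda/d$, and A-steps are covered by (1). In a B- or C-step, the number of charged bits of size $j$ is at least
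$$2\binom d{j-1}-\binom{d-1}{j-1}=\frac{j(k+j-2)}{kd}\binom kj\ge\frac jd\binom kj,$$
an inequality also used in [11]. By (E), a B-step contributes at most $nq^{2/d}=O(n^{-1})$. A C-step has at least $k+1=\frac{2+2/k}{d}\binom k2$ charged bits of size 2. Since $2+2/k\le3$, it contributes at most $nq^{(2+2/k)/d}=O(n^{-1-2/k})$. This proves the claim, and (a) follows.

For (b), stop a witness as soon as its cost exceeds 1. It then has at most four steps of positive cost, each using at most $3d$ old vertices. From each such vertex trace backwards: if the current vertex was introduced by an L-step, move to the old vertex of that step, and otherwise stop. This gives at most $12d$ chains of L-steps.

Discard all other L-steps. Before each step of positive cost, list the as yet unlisted part of each of its chains, oldest step first. Every retained step keeps its old and new vertices. We obtain a witness in which all but at most $12d$ of the L-steps attach at one of the $d$ vertices introduced by an immediately preceding L-step.

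Suppose such a witness has $\ell$ L-steps. The positions, kinds and old vertices of its boundedly many exceptional steps can be chosen in $(\ell+2)^{O(1)}$ ways. Its cost is at least $1+c_0$, where $c_0=\min(1/3,2/k)$. So the expected number of such witnesses is at most
$$O(n^{-c_0})\sum_{\ell\ge0}(\ell+2)^{O(1)}\lambda^\ell=o(1).\qquad∎$$

**Proof of Theorem 1(a).** We have $\lambda=(1+o(1))\,d(d+1)\mu/n$. Apply Lemmas 5(b), 4 and 3. ∎

## 4. Non-embeddability in $\mathbb R^{2d}$

Put $D=2d$ and $\kappa=2d(d+2)=D(k+1)$. We use two known results.

* **Matoušek's partition theorem** [10]. For $2\le s<n$, any $n$ points in $\mathbb R^D$ can be partitioned into classes of size between $s$ and $2s$, each enclosed in a relatively open simplex, so that every hyperplane crosses $O((n/s)^{1-1/D})$ of the simplices. Here "crosses" means "meets without containing".
* **The Grünbaum–Kalai–Sarkaria inequality**, proved by Adiprasito [2] (see also [3]). A $d$-complex that embeds piecewise linearly in $\mathbb R^{2d}$ satisfies $f_d\le(d+2)f_{d-1}$, where $f_i$ is the number of $i$-faces.

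The next proof combines a geometric regularity argument in the spirit of [5, 13, 14] with the usual sampling proof of the crossing lemma (see [8]).

**Lemma 6.** *There is $C=C(d)$ with the following property. For each fixed integer $r\ge2$ and all large $n$, there is a collection of at most $2^{r^k}r^n$ $k$-graphs on $[n]$, each with at most $Cr^{-1/\kappa}\binom nk$ edges, such that every embeddable $k$-graph on $[n]$ is contained in one of them.*

*Proof.* Implied constants in this proof depend only on $d$. Take an embedded $k$-graph $G$ and apply the partition theorem with $s=\lceil n/r\rceil$. There are at most $r$ classes, each of size $O(n/r)$. By general position the simplices are full-dimensional. Shrink them slightly to closed simplices that still contain their classes and whose corners are jointly in general position.

Call a set of $D+1$ classes *homogeneous* if all its transversals have the same orientation. Suppose a set is not homogeneous. The orientation determinant is affine in each point, so it takes both signs on tuples consisting of one corner of each simplex. Two such tuples of opposite sign differ in just one position. Hence a hyperplane through corners of $D$ of the simplices meets the remaining simplex. It follows that only $O(r^D\cdot r^{1-1/D})$ sets are not homogeneous.

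Let $R$ be the $k$-graph on the classes whose edges are the $k$-sets of classes having a transversal in $G$. Place each class at one of its points. Say that two disjoint edges *cross* if their hulls meet.

The Radon partition of $2k=D+2$ points is determined by the orientations of their $(D+1)$-subsets. So if two edges of $R$ cross and all $(D+1)$-subsets of their union are homogeneous, then two edges of $G$ cross, which is impossible. Therefore $R$ has $O(r^{2k-1/D})$ crossing pairs.

Let $t=r^{1/\kappa}$. Keep each class independently with probability $t/r$, and delete one edge from each surviving crossing pair. The remaining edges generate an embedded complex. Taking expectations in the Grünbaum–Kalai–Sarkaria inequality gives
$$|R|(t/r)^k\le(d+2)t^d+O(t^{2k}r^{-1/D})=O(t^d).$$
Thus $|R|=O(r^k/t)$.

Every edge of $G$ is a transversal of an edge of $R$ or has two vertices in one class. There are $O(n^k/t+n^k/r)=O(r^{-1/\kappa}n^k)$ such $k$-sets. This family is determined by the partition and by $R$, for which there are at most $r^n2^{r^k}$ choices. ∎

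**Proof of Theorem 1(b).** By decreasing $p_d$ we may assume $\mu=(\kappa+\varepsilon)n$. By (1), the expected number of pairs of distinct edges sharing at least two vertices is $O(n^{2/3})$. Edges sharing at most one vertex depend on disjoint sets of bits, so $\operatorname{Var}|H|=O(n)$. Hence whp $H$ contains $m=\lceil(\kappa+\varepsilon/2)n\rceil$ edges that pairwise share at most one vertex.

Any given family of this kind lies in $H$ with probability $q^m$. The expected number of such families that lie both in $H$ and in a member of the collection of Lemma 6 is at most
$$2^{r^k}r^n\Big(\frac{eCr^{-1/\kappa}\mu}{m}\Big)^m\le2^{r^k}r^n\big(2eCr^{-1/\kappa}\big)^m .$$
For a large enough constant $r$ this tends to 0. So whp $H$ does not embed. ∎

*Remark.* The result of [2] affects only the constant. One can use instead the classical bound $f_d=O(f_0^{\,k-\gamma})$ with $\gamma=3^{-d}$ (see [7]), and take $t^{k+\gamma}=r^{1/D}$. This gives Theorem 1(b) with the constant $2d(3^dk+1)$, which is enough for Theorem 2.

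## 5. Splitting a vertex

A *star* with centre $o$ is a $k$-graph with edges $\{o\}\cup\rho_i$, where the *petals* $\rho_i$ are pairwise disjoint $d$-sets. A vertex set $W$ is *clear* in an embedding if its hull is disjoint from the hull of every set of at most $d$ vertices outside $W$.

**Lemma 7.** *Let $G$ be an orderable $k$-graph on $W$, and let $w_1,\dots,w_\ell\in W$, with repetitions allowed. There is $M=M(d,|W|,\ell)$ with the following property.*

*Let $K$ be a $k$-graph on a set $V$ disjoint from $W$. Let $T$ be a star with centre $o\notin V$ and at least $M$ petals, all contained in $V$. Given an embedding of $K\cup T$, there are distinct petals $\rho_1,\dots,\rho_\ell$ such that*
$$K\cup G\cup\{\{w_i\}\cup\rho_i:1\le i\le\ell\}$$
*has an embedding in which $W$ is clear and every clear subset of $V$ remains clear.*

*Proof.* Identify $W$ with $\{1,\dots,h\}$ using orderability. We may assume that $\ell\ge1$ and $w_1\le\dots\le w_\ell$. Identify the vertices of $V\cup\{o\}$ with their images, and translate so that $o=0$.

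*Choosing the petals.* Let $C_\rho$ be the closed cone generated by a petal $\rho$. Choose a unit vector $e$ outside the linear span of each petal. For distinct petals $\rho,\rho'$, the $2d$ vectors of $\rho\cup\rho'$ are linearly independent. So $e$ cannot lie in both $C_\rho-C_{\rho'}$ and $C_{\rho'}-C_\rho$. Thus there is a tournament on the petals in which $\rho\to\rho'$ implies $e\notin C_\rho-C_{\rho'}$.

Since $d+1<2d$, for each petal we can choose a unit vector orthogonal to that petal and to $e$. Apply the pigeonhole principle to these vectors, and then pass to a transitive subtournament. If $M$ is large in terms of $d,h,\ell$, we obtain petals $\rho_1,\dots,\rho_\ell$, with cones $C_i$ and unit vectors $\nu_i$, such that
$$e\notin C_i-C_j\quad(i<j),\qquad\|\nu_i-\nu_1\|\le\frac1{8dh^{2d}}.$$

*A local model.* Choose orthonormal coordinates whose first two basis vectors are $e$ and $\nu_1$. For $a\in W$ put
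$$y_a=(a,\theta a^2,\theta a^3,\dots,\theta a^{2d}).$$
We claim that the following hold for small enough $\theta>0$.

1. Disjoint edges of $G$ have disjoint hulls under $a\mapsto y_a$.
2. If $w_i<w_j$, then $y_{w_j}-y_{w_i}\notin C_i-C_j$. Equivalently, $y_{w_i}+C_i$ and $y_{w_j}+C_j$ are disjoint.
3. The cone $y_{w_i}+C_i$ is disjoint from $\operatorname{conv}\{y_b:b\ne w_i\}$.

Property 1 follows from Lemma 3. Property 2 holds because $C_i-C_j$ is a closed cone and $y_{w_j}-y_{w_i}\to(w_j-w_i)e$ as $\theta\to0$.

For property 3, write $a=w_i$. Choose $u$ orthogonal to $\rho_i$ with $\langle u,e\rangle=1$, and put $\varphi=\theta^{-1}\nu_i-2au$. Then $\varphi$ is orthogonal to $C_i$, and for $b\in W$,
$$\big|\langle\varphi,y_b\rangle-(b^2-2ab)\big|\le\tfrac14+O(\theta)<\tfrac12 .$$
Since $b^2-2ab=(b-a)^2-a^2$, we get $\langle\varphi,y_b\rangle>\langle\varphi,y_a\rangle$ for all $b\ne a$. This proves property 3.

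*Inserting the model.* Fix such a $\theta$. Remove $o$ and place each $a\in W$ at $ty_a$, where $t>0$ is small. After dilation by $1/t$, the hull of $\{w_i\}\cup\rho_i$ lies in
$$y_{w_i}+\operatorname{cone}\{v-ty_{w_i}:v\in\rho_i\}.$$
Properties 2 and 3 each say that a compact set misses a cone with linearly independent generators. This persists when the generators are slightly perturbed. So for small $t$, any two disjoint edges outside $K$ have disjoint hulls.

The hull of each edge outside $K$ lies within distance $O(t)$ of $\{o\}$ or of some $\operatorname{conv}(\{o\}\cup\rho_i)$. By the given embedding, it therefore misses the hull of every edge of $K$ disjoint from it.

By general position, $o$ lies in no hull of at most $d$ points of $V$, so $W$ is clear for small $t$. Replacing vertices of $W$ by $o$ moves any hull by $O(t)$, so clear subsets of $V$ remain clear. Finally, perturb the vertices into general position. ∎

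## 6. The threshold in $\mathbb R^{2d}$ is sharp

For a $\{0,1\}$-valued function $f$ of independent bits, define the total influence
$$I(f)=\sum_S\mathbb P(f\text{ changes when }\xi_S\text{ is resampled}).$$

**Bourgain's theorem** ([6, Appendix], in the form of [12, §10.5]). *For all $K,\eta>0$ there are $h,\tau>0$ with the following property. If $I(f)\le K$ and $\eta\le\mathbb Ef\le1-\eta$, then with probability at least $\tau$ the outcome $\xi$ admits a set $J$ of at most $h$ coordinates with $|\mathbb E[f\mid\xi_J]-\mathbb Ef|\ge\tau$.*

The statement in [12] is for identically distributed coordinates in an arbitrary finite probability space, and for variance at least $0.01$. Neither restriction matters. For the first, let each coordinate carry one bit of each bias, of which $f$ reads only one. For the second, assume by symmetry that $\mathbb Ef\le1/2$, and apply the theorem to the maximum of $m=\lfloor1/\mathbb Ef\rfloor$ independent copies of $f$. A restriction that changes the mean of this maximum by $\tau$ changes the mean of some copy by at least $\tau/m$.

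From now on, $f$ is the indicator that $H$ does not embed. It is increasing and invariant under permutations of $[n]$. In Lemma 8 and Proposition 9 we assume, possibly along a subsequence of $n$, that
$$q=\Theta(n^{-d})\qquad\text{and}\qquad I(f)=O(1).\tag{2}$$

### 6.1. Stars do not affect embeddability

**Lemma 8.** *Assume (2). Let $T$ be a fixed vertex-disjoint union of stars, possibly empty, and let $Z\supseteq V(T)$ be a fixed finite set. Then*
$$\mathbb P(H-Z\text{ embeds and }H\text{ does not}\mid T\subseteq H)\to0 .$$

*Proof.* First let $T$ be empty. By symmetry, the bits meeting $Z$ have total influence at most $k|Z|I(f)/n$. So resampling all of them changes $f$ with probability $O(1/n)$.

Condition on the bits disjoint from $Z$. For a $k$-set $\sigma$ meeting $Z$, let $\pi_\sigma$ be the conditional probability that $\sigma\in H$, and put $\Lambda=\sum_\sigma\pi_\sigma$. Then $\mathbb E\Lambda=O(1)$, and (E) gives $\pi_\sigma\le q^{2/k}\le1/2$. By Harris's inequality, the conditional probability that no edge meets $Z$ after resampling is at least $\prod_\sigma(1-\pi_\sigma)\ge e^{-2\Lambda}$. Hence, for every $L$,
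$$\mathbb P(H-Z\text{ embeds and }H\text{ does not})\le\mathbb P(\Lambda>L)+O(e^{2L}/n).$$
Let $n\to\infty$ and then $L\to\infty$.

For general $T$, let $N$ count the injections $V(T)\to[n]$ that map $T$ into $H$. Take two independent uniformly random injections. Let $A\subseteq V(T)$ be the set of vertices that the first maps into the range of the second. Each given $A$ occurs with probability $O(n^{-|A|})$.

The bits required by both copies of $T$ lie inside the images of the sets $\sigma\cap A$, for $\sigma\in T$. For $1\le s\le k$, the bits inside an $s$-set are all on with probability at least $q^{s(s-1)/(kd)}\ge q^{(s-1)/d}=\Omega(n^{1-s})$. Since $T$ is a disjoint union of stars,
$$\sum_{\sigma\in T}\max(|\sigma\cap A|-1,0)\le|A|-1\qquad\text{for }A\neq\emptyset.$$
So for nonempty $A$, both copies lie in $H$ with probability $O(n^{|A|-1})\,q^{2|T|}$. It follows that $\mathbb EN^2=(1+O(1/n))(\mathbb EN)^2$. By symmetry and Cauchy–Schwarz,
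$$\mathbb E[f\mid T\subseteq H]=\frac{\mathbb E[fN]}{\mathbb EN}=\mathbb Ef+o(1).$$

The conditioning does not affect $H-Z$. So the probability in the lemma equals $\mathbb E[f\mid T\subseteq H]-\mathbb P(H-Z\text{ does not embed})$, which is $o(1)$ by the first case. ∎

### 6.2. Orderable configurations do not affect embeddability

**Proposition 9.** *Assume (2). Let $W_1,\dots,W_b$ be fixed disjoint nonempty sets with union $W$. Let $\zeta$ be an event of positive probability that prescribes exactly the bits contained in one of the $W_i$, in such a way that each $H[W_i]$ is orderable. Then, uniformly in $\zeta$,*
$$\mathbb P\big(H-W\text{ embeds, but }H\text{ has no embedding with all }W_i\text{ clear}\ \big|\ \zeta\big)\to0 .$$

*Proof.* There are boundedly many choices of $\zeta$, so we fix one. It determines $G=\bigcup_iH[W_i]$.

*Step 1: the other edges meeting $W$.* Call a family of $k$-sets *pendant* if each member $\sigma$ has exactly one vertex in $W$ and the sets $\sigma\setminus W$ are pairwise disjoint. Conditionally on $\zeta$, we have the following estimates.

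* A $k$-subset of $W$ that lies in no single $W_i$ has at most $\binom dj$ prescribed bits of size $j$, because $\binom sj+\binom{k-s}j\le\binom dj$ for $1\le s\le d$ and $j\ge2$. By (E), it is an edge with probability at most $q^{2/k}=o(1)$.
* By (1), the expected number of edges with between $2$ and $d$ vertices in $W$ is $O(n^{-1/3})$.
* The expected number of edges with exactly one vertex in $W$ is $O(1)$.
* Consider pairs of edges of the last kind that meet outside $W$. By (1), their expected number is $O(n^{-1/3})$ if they use the same vertex of $W$, and $O(1/n)$ if they use different ones.

So the edges outside $G$ that meet $W$ form a pendant family of size at most $L$ with probability $1-O(1/L)-o(1)$.

For a pendant family $R$, let $B_R$ be the event that $(H-W)\cup G\cup R$ has no embedding with all $W_i$ clear. This event is increasing and depends only on the bits disjoint from $W$.

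There are $O(n^{d\ell})$ pendant families of size $\ell$. Each lies in $H$ with probability $q^\ell=O(n^{-d\ell})$, independently of $\zeta$. They form boundedly many orbits under permutations of $[n]\setminus W$. By a union bound, it therefore suffices to prove, for each fixed pendant $R$, that
$$\mathbb P(H-W\text{ embeds, and }B_R\text{ holds}\mid R\subseteq H)\to0.\tag{3}$$

*Step 2: comparison with stars.* Let $M$ be a large constant. Choose a vertex-disjoint union $T$ of $b$ stars, where the $i$th has its centre in $W_i$ and has $M$ petals outside $W$. We require its petals to include $\sigma\setminus W$ for every $\sigma\in R$ that meets $W_i$. Put
$$Z=W\cup V(T),\qquad\mathbb Q=\mathbb P(\,\cdot\mid T\subseteq H),\qquad E_0=\{H-Z\text{ embeds}\}.$$
On the bits disjoint from $W$, conditioning on $T\subseteq H$ instead of $R\subseteq H$ only forces further bits inside $Z$ to be on. This does not affect $E_0$, and $B_R$ is increasing. So the probability in (3) is at most $\mathbb Q(E_0\cap B_R)$.

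Let $\Gamma$ be the group of the $(M!)^b$ vertex permutations that permute the petals within each star, preserve the order inside each petal, and fix all other vertices. Suppose that $H\supseteq T$ embeds. Starting from $(H-W)\cup T$, apply Lemma 7 to the $b$ centres in turn. This shows that $B_{\gamma R}$ fails for some $\gamma\in\Gamma$. Thus, under $\mathbb Q$,
$$\bigcap_{\gamma\in\Gamma}B_{\gamma R}\subseteq\{f=1\}.$$

*Step 3: positive correlation.* Condition on the bits disjoint from $Z$. They determine $E_0$, and the conditional law under $\mathbb Q$ is a $\Gamma$-invariant product measure. So the increasing events $B_{\gamma R}$ all have the same conditional probability $\beta$. By Harris's inequality, their intersection has conditional probability at least $\beta^{|\Gamma|}$. Jensen's inequality now gives
$$\mathbb Q(E_0\cap B_R)^{|\Gamma|}=\big(\mathbb E_{\mathbb Q}[\mathbf 1_{E_0}\beta]\big)^{|\Gamma|}\le\mathbb E_{\mathbb Q}\big[\mathbf 1_{E_0}\beta^{|\Gamma|}\big]\le\mathbb Q(E_0\cap\{f=1\}).$$
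The right side tends to 0 by Lemma 8. Since $|\Gamma|$ is a constant, (3) follows. ∎

### 6.3. Proof of Theorem 2

Suppose the theorem fails. Then along a subsequence both probabilities in its statement are at least some $\eta>0$. By Theorem 1, both $\mathbf p$ and $\mathbf p'$ have $q=\Theta(n^{-d})$.

*Step 1: finding parameters with bounded influence.* Put $\varepsilon_1=2^{-k}\varepsilon$. Since $\mu(\mathbf p)\le(1-\varepsilon)\mu(\mathbf p')$, some $i\le d$ has $p_i\le(1-\varepsilon_1)p_i'$.

We claim that, for some constant $\delta>0$, there is a coupling in which whp
$$H(\mathbf p)\subseteq H((1-\delta)\mathbf p').\tag{4}$$
Both $k$-graphs can be obtained from the bits of $H(\mathbf p')$ by switching bits off independently. Divide the edges of $H(\mathbf p')$ into *blocks*, the classes of the equivalence relation generated by sharing at least two vertices. Different blocks use disjoint sets of bits.

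A block with more than $5k$ vertices contains a root followed by four A-steps. So by Lemma 5(a), whp every block uses at most $C_1=2^{5k}$ bits. In passing to $\mathbf p$, such a block is deleted entirely with probability at least $\varepsilon_1^{C_1}$. In passing to $(1-\delta)\mathbf p'$, it is left intact with probability at least $1-C_1\delta$. Take $\delta=\varepsilon_1^{C_1}/C_1$. We can then couple the two procedures, independently for each block, so that at least one of these two outcomes occurs. This proves (4).

Let $g(t)$ be the mean of $f$ at the parameters $t\mathbf p'$. By Russo's formula, $I(f)\le2tg'(t)$ at these parameters. Some $t=t(n)\in[1-\delta,1]$ has $g'(t)\le1/\delta$. From now on let $H=H(t\mathbf p')$. Then (2) holds, and monotonicity gives $\mathbb P(f=0)\ge\eta$.

*Step 2: faces of higher dimension.* Let $\widehat H$ be the complex of all subsets of $[n]$ whose $k$-subsets are all edges of $H$. Every complex on $[n]$ whose $d$-faces belong to $H$ is a subcomplex of $\widehat H$. So by (4), $\widehat H$ fails to embed in $\mathbb R^{2d}$ with probability at least $\eta-o(1)$.

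Call a face of $\widehat H$ of size $k+1$ a *clique*. By (E), a given $(k+1)$-set is a clique with probability at most $q^{(k+1)/d}=O(n^{-k-1})$. So the expected number of cliques is $O(1)$.

Two distinct intersecting cliques contain a witness. Indeed, the first gives a root and a B-step. The second then gives an A-step if they share at least two vertices, and otherwise an L-step and a B-step. By Lemma 5(a), whp the cliques are pairwise disjoint, and in particular $\widehat H$ has no larger faces.

In that case, every embedding of $H$ with all cliques clear also embeds $\widehat H$. To see this, note that by Carathéodory's theorem and general position, a minimal pair of disjoint sets with intersecting hulls has $2d+2$ vertices in total. For faces of $\widehat H$ the sizes would be $(k,k)$ or $(k+1,d)$, and both are excluded.

The complete $k$-graph on $k+1\ge4$ vertices is orderable, since each edge contains $\{1,2\}$ or $\{3,4\}$. For each fixed $b$, apply Proposition 9 to the event that given disjoint sets $W_1,\dots,W_b$ are cliques. The probabilities of these events sum to $O(1)$ over all choices of the sets. Also, more than $L$ cliques occur with probability $O(1/L)$. Therefore
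$$\mathbb P(H\text{ embeds and }\widehat H\text{ does not})\to0 .$$
Hence $\eta-o(1)\le\mathbb Ef\le1-\eta$.

*Step 3: the contradiction.* Bourgain's theorem now gives constants $h,\tau>0$ such that, with probability at least $\tau$, there is a set $J$ of at most $h$ bits with
$$|\mathbb E[f\mid\xi_J]-\mathbb Ef|\ge\tau.\tag{5}$$
Let $W$ be the union of the sets indexing $J$, so that $|W|\le kh$. Consider any assignment $\zeta$ of the bits inside $W$ that has positive probability and makes $H[W]$ orderable. By Proposition 9 and Lemma 8,
$$\mathbb E[f\mid\zeta]=\mathbb P(H-W\text{ does not embed})+o(1)=\mathbb Ef+o(1).$$
By symmetry this is uniform in $W$ and $\zeta$. So for large $n$, (5) implies
$$\mathbb P(H[W]\text{ is not orderable}\mid\xi_J)\ge\tau/2 .$$

Let $\xi'$ be an independent copy of $\xi$. The coordinatewise maximum $\xi\vee\xi'$ dominates the configuration that agrees with $\xi$ on $J$ and with $\xi'$ elsewhere. Non-orderability is an increasing property. So with probability at least $\tau^2/2$, the $k$-graph defined by $\xi\vee\xi'$ has a non-orderable subgraph on at most $kh$ vertices.

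But $\xi\vee\xi'$ is again an instance of the multiparameter model, with each parameter at most doubled, so it has $q=O(n^{-d})$. By Lemmas 4 and 5(a), whp it has no such subgraph. This contradiction proves Theorem 2. ∎
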